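\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\cd}{\circledast}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\Ult}{\mathrm{Ult}}
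\newcommand{\pred}{\mathrm{pred}}
\newcommand{\exit}{\mathrm{ex}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\nutilde}{\widetilde{\nu}}
\newcommand{\Fv}{\vec{F}}
\newcommand{\Gv}{\vec{G}}
\newcommand{\Hv}{\vec{H}}
\newcommand{\Kv}{\vec{K}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Iterability for stacks without strategy condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an $m$-standard premouse, $\Omega$ an uncountable regular cardinal and $\theta=(\card(M)^{<\Omega})^+$. We show that if player I has a winning strategy in the optimal-$(m,\Omega,\Omega+1)^*$-iteration game for stacks on $M$, then he has one in the game for a single normal tree of length $\theta+1$. So an $(m,\theta+1)$-iterable premouse is iterable for stacks unless the game for stacks is undetermined. No strategy is assumed to have any condensation property, and there is no smallness assumption on $M$.

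We deduce that every countable $(m,\mathfrak{c}^++1)$-iterable mouse beyond a measurable Woodin cardinal is iterable for countable stacks of countable trees. If there are mice with measurable Woodin cardinals over all reals, this holds for all countable $m$-standard $(m,\mathfrak{c}^++1)$-iterable premice. We also show in ZFC that normal iterability for sufficiently long trees implies weak iterability.
\end{abstract}

\section{Introduction}

Normalization, as developed by Steel \cite{acp}, Schlutzenberg \cite{is,fn}, Jensen and Siskind, turns a stack of normal iteration trees into one normal tree. In \cite{is} and \cite{fn} it is used to extend a normal strategy $\Sigma$ to a strategy for transfinite stacks, provided that $\Sigma$ has (minimal) inflation condensation. For a countable pure $L[\mathbb{E}]$-premouse, the existence of such a $\Sigma$ is equivalent to iterability for stacks \cite[Theorem 1.2]{is}. So these results leave open the question behind them, \cite[Question 1.3]{is}: does normal iterability alone imply iterability for stacks?

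The closest results we know of that avoid condensation are also due to Schlutzenberg. Normal iterability suffices for stacks of length $\leq\om$ consisting of \emph{finite} trees \cite[Theorem 9.6]{is}. It also suffices for solidity and the other basic fine structural facts \cite{fs}. In those stacks, player II never has to choose a branch.

In this paper we normalize strategies for player I. This turns out to need no condensation, and it works for arbitrary trees and transfinite stacks. The games and the term \emph{$m$-standard} are recalled in \S\ref{sec:notation}.

\begin{tm}\label{tm:main}
Let $M$ be an $m$-standard premouse, $\Omega>\om$ be regular and $\theta=(\card(M)^{<\Omega})^+$. Suppose player I has a winning strategy in the optimal-$(m,\Omega,\Omega+1)^*$-iteration game on $M$. Then he has a winning strategy in the $(m,\theta+1)$-iteration game on $M$.
\end{tm}

No comparison of premice occurs in the proof. So, like the main theorem of \cite{fn}, it applies to pure and to strategy premice, with MS- or $\lambda$-indexing, of any cardinality, and allowing extenders of superstrong type. It has the following immediate consequence.

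\begin{cor}\label{cor:det}
Let $M,m,\Omega,\theta$ be as above, and suppose $M$ is $(m,\theta+1)$-iterable. Then $M$ has an optimal-$(m,\Omega,\Omega+1)^*$-strategy iff the corresponding game is determined.
\end{cor}

For countable stacks, the necessary determinacy is available from Neeman \cite{neeman}, under the following hypothesis.
\begin{enumerate}
\item[(W)] Every real belongs to a countable $(\om_1+1)$-iterable mouse, over some real, which satisfies $\mathrm{ZFC}^-+$``there is a measurable Woodin cardinal''.
\end{enumerate}
A large enough mouse supplies (W) by itself. So we obtain strategies for player II for all large mice, with no upper bound on their large cardinal strength.

\begin{tm}\label{tm:ctbl}
Let $M$ be a countable, $m$-standard, $(m,\mathfrak{c}^++1)$-iterable premouse. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(W)} holds, or
\item $M$ is an MS-indexed pure $L[\mathbb{E}]$-premouse with an initial segment satisfying $\mathrm{ZFC}^-+$``there is a measurable Woodin cardinal''.
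\end{enumerate}
Then $M$ has an optimal-$(m,\om_1,\om_1)$-iteration strategy.
\end{tm}

For the weak iteration game, which goes back to Martin and Steel \cite{ms}, no determinacy hypothesis is needed.

\begin{tm}\label{tm:weak}
Let $M$ be $m$-standard, $\Omega>\om$ be regular and $\mu=\card(M)^{<\Omega}$. Suppose $M$ is $(m,(2^\mu)^++1)$-iterable. Then player II wins the weak iteration game on $(M,m)$ with $\Omega$ rounds and trees of length ${<\Omega}$.
\end{tm}

In particular, such an $M$ is iterable for optimal stacks of any length ${<\Omega}$ consisting of trees of length $\leq\om+1$.

\begin{rem}
These results fall short of a complete answer to \cite[Question 1.3]{is} in two ways. First, we assume normal iterability for trees longer than those in the stacks. Second, we do not prove that the $(m,\Omega,\Omega+1)^*$-game is determined. In particular, the strategy of Theorem \ref{tm:ctbl} is not claimed to give branches through trees of length $\om_1$, or to normalize well.
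\end{rem}

Here is the idea of the proof. To normalize a stack $(\Tt,\Uu)$ one builds a tree $\Xx$ in which parts of $\Tt$ are copied many times. Condensation ensures that the branches of $\Xx$ always induce the original branches of $\Tt$. Without it, player II can change her mind about $\Tt$ each time it is copied, and the work done on $\Uu$ is then useless. However, a strategy for player I has a reply to \emph{every} version of $\Tt$. We run all these replies in the same tree $\Xx$. Each is suspended at those nodes where its own version of $\Tt$ is not the current one, and resumes if $\Xx$ returns to a node where it is. Along any one branch of $\Xx$ no reply loses its progress, so the process is bounded by counting. The same is done for all later rounds simultaneously.

We rely throughout on the minimal tree embeddings of Steel and Schlutzenberg, as presented in \cite{fn}. The idea of inflating all possible values of an unknown tree at once appears in \cite[Theorem 7.3]{is}, for generic trees and strategies with condensation. The new ingredients are the suspension mechanism and the proof that inflations still commute in its presence. The case analysis in that proof is modelled on \cite[Lemma 6.1]{fn}.

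In \S\ref{sec:prelim} and \S\ref{sec:plans} we collect what we need from \cite{fn}, and adapt inflation from trees to strategies for player I. In \S\ref{sec:hist} we normalize the individual runs of such a strategy. \S\ref{sec:comm} contains the commutativity lemma, and \S\ref{sec:proof} the proof of Theorem \ref{tm:main}. Theorems \ref{tm:ctbl} and \ref{tm:weak} are proved in \S\ref{sec:II}.

\subsection{Notation}\label{sec:notation}

We work in ZFC and follow the notation of \cite{fn}. We assume $m<\om$; degree $\om$ reduces to degree $0$ as in \cite[\S2.1]{fn}. A premouse is \emph{$m$-standard} if it is $m$-sound and has the first order condensation properties in \cite[Definition 2.1]{fn}. This passes to proper segments and to iterates, at the relevant degrees. It is automatic for $m$-sound, $(m,\om_1+1)$-iterable MS-indexed pure premice \cite[Remark 2.2]{fn}.

A \emph{level} is a pair $(P,k)$ with $k<\om$ and $P$ a $k$-standard premouse. We usually denote it by one letter. As usual, $(P,k)\ins(P',k')$ means that $P\pins P'$, or $P=P'$ and $k\leq k'$. A \emph{tree} on $(N,n)$ is an $n$-maximal tree with wellfounded models, and a \emph{drop} is a drop in model or degree. We write
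\[ L^\Xx_\xi=(M^\Xx_\xi,\deg^\Xx(\xi)),\qquad L^{*\Xx}_{\xi+1}=(M^{*\Xx}_{\xi+1},\deg^\Xx(\xi+1)), \]
and treat $\exit^\Xx_\xi=M^\Xx_\xi|\lh(E^\Xx_\xi)$ as a level of degree $0$. So if $\eta=\pred^\Xx(\xi+1)$, then $L^{*\Xx}_{\xi+1}$ is the largest level between $\exit^\Xx_\eta$ and $L^\Xx_\eta$ to which $E^\Xx_\xi$ applies.

We write $\Gg^*(M,m,\Omega)$ for the optimal-$(m,\Omega,\Omega+1)^*$-iteration game. It has $\Omega$ rounds, each producing a tree on the last model and degree reached so far. Player I chooses the extenders and may end the round at any successor length. Player II chooses the branches. She loses if she cannot maintain wellfoundedness, or if at a limit round the stack has infinitely many drops or an illfounded limit. She wins if some round produces a tree of length $\Omega+1$, or if she survives all the rounds. The optimal-$(m,\om_1,\om_1)$-game is $\Gg^*(M,m,\om_1)$, modified so that II wins as soon as a round produces a tree of length $\om_1$.

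\section{Fine structural preliminaries}\label{sec:prelim}

None of the results of \cite{fn} quoted in this section or the next involves an iteration strategy.

\subsection{Ultrapowers of levels}

A sequence $\Fv$ of extenders is \emph{$P$-good}, for a level $P$, if its members can be applied successively to $P$ at the degree of $P$, without dropping, and all the resulting models are wellfounded. \emph{Pre-good} omits wellfoundedness of the last model \cite[Definition 2.3]{fn}. We write $\Ult(P,\Fv)$ for the resulting level. The sequence is \emph{$\kappa$-bounded} if each critical point is at most the current image of $\kappa$.

\begin{fact}\label{fact:order}
Let $P\pins P'$ be levels, and let $\Fv$ be both $P$-good and $P'$-good. Then $\Fv$ is good for every level between them, and $\Ult(P,\Fv)\pins\Ult(P',\Fv)$.
\end{fact}

This is the dropdown preservation lemma \cite[Lemma 2.7]{fn}, applied inductively along $\Fv$. Its further goodness hypotheses are automatic here. Indeed, the current ultrapowers of $P$ and $P'$ have the same subsets of the next critical point, so no level between them projects to or below it.

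\subsection{The $\cd$-product}

A sequence $\seq{F^{Q_i}}$ of active extenders of premice is \emph{normal} if for $i<j$ we have $\nutilde(Q_i)\leq\crit(F^{Q_j})$, and the passivization of $Q_i$ is a cardinal segment of $Q_j$.

We recall \cite[Definition 2.11]{fn}. Let $\Hv=\seq{F^{Q_i}}$ and $\Gv$ be normal. Let $\Gv^{i}$ be the longest initial segment of $\Gv$ which is $(Q_i,0)$-pre-good and has its critical points below the current image of $\nutilde(Q_i)$. We assume it is $(Q_i,0)$-good. Let $\Gv_{i}$ be its longest $\crit(F^{Q_i})$-bounded initial segment. Let $H_i^\cd$ be the active extender of $\Ult_0(Q_i,\Gv^i)$. The members of $\Gv^i$ beyond $\Gv_i$ are \emph{nested} in $H_i^\cd$. Then $\Hv\cd\Gv$ lists the $H_i^\cd$ and the unnested members of $\Gv$, in order of critical point.

\begin{fact}[{\cite[Lemma 2.12]{fn}}]\label{fact:product}
If $\Hv$ and $\Hv\cd\Gv$ are $P$-good, then so is $\Hv\conc\Gv$, and $\Ult(P,\Hv\conc\Gv)=\Ult(P,\Hv\cd\Gv)$.
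\end{fact}

\begin{lem}\label{lem:product}
Assume that all sequences mentioned below are normal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Fv=\Hv\cd\Gv$ then $\Fv\conc\seq{E}=\Hv\cd(\Gv\conc\seq{E})$.
\item Suppose $\Fv=\Hv\cd\Gv$, $E'=F^Q$, $\Gv\conc\Kv$ is $(Q,0)$-good, and $E$ is the active extender of $\Ult_0(Q,\Gv\conc\Kv)$. Suppose $\Gv$ is $\crit(E')$-bounded and the members of $\Kv$ have critical points above $\crit(E)$. Then
\[ \Fv\conc\seq{E}=(\Hv\conc\seq{E'})\cd(\Gv\conc\Kv). \]
\item Suppose $\Fv(j)=\Hv(j)\cd\Gv(j)$ for $j<\lambda$, and all three sequences grow by end-extension. Suppose each extender added to $\Gv(j)$ at a later stage has critical point $\geq\nutilde(E)$ for all $E$ in $\Fv(j)$. Then the unions satisfy $\Fv=\Hv\cd\Gv$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Fv=\Hv\cd\Gv$. Extend $\Gv$ by extenders whose critical points are $\geq\nutilde(E)$ for all $E$ in $\Fv$. Since $H_i^\cd$ occurs in $\Fv$, this does not lengthen $\Gv^i$. So it changes neither $H_i^\cd$ nor the set of extenders nested in it. This gives (a).

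In (b) the same observation handles the old indices $i$. For the new index, the two initial segments are $\Gv$ and $\Gv\conc\Kv$. So it contributes $E$, and the extenders nested in $E$ are exactly those in $\Kv$.

In (c), the observation shows that $H_i^\cd$ and the extenders nested in it are computed correctly at the first stage at which $i$ appears. An extender nested in $H_i^\cd$ has critical point strictly between $\crit(H_i^\cd)$ and $\nutilde(H_i^\cd)$, so it does not occur in the normal sequence $\Fv$. Hence a member of $\Gv$ which is unnested at one stage is unnested at all later stages and in the limit. The identity follows.
\end{proof}

\subsection{Factor trees and continuous stacks}

\emph{Inflation} will always mean minimal inflation \cite[Definition 3.23]{fn}; the definition is recalled in Remark \ref{rem:inflation}. Let $\Yy$ be an inflation of $\Tt$, both of successor length. Each extender of $\Yy$ is either \emph{$\Tt$-copying} or \emph{$\Tt$-inflationary}. We say $\Yy$ is \emph{$\Tt$-pending} if a further extender of $\Tt$ is waiting to be copied at its last node. The \emph{unravelling} of $\Yy$, if it exists, is the non-pending inflation of $\Tt$ which extends $\Yy$ using only copying extenders. We say $\Yy$ is \emph{good} if all its successor length initial segments have unravellings.

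\begin{fact}[{\cite[Definition 4.4, Lemma 4.5]{fn}}]\label{fact:factor}
Let $\Yy$ be a good inflation of $\Tt$, with unravelling $\Ww$. Then the factor tree $\Uu=\Yy/\Tt$ is a successor length tree on $L^\Tt_\infty$. Its extenders are the $\Tt$-inflationary extenders of $\Yy$, in order, and $L^\Uu_\infty=L^\Ww_\infty$. The factor trees of initial segments of $\Yy$ are the corresponding initial segments of $\Uu$.
\end{fact}

\begin{fact}\label{fact:stack}
Let $\seq{\Zz_\alpha}_{\alpha<\beta}$ be trees on $(M,m)$ of successor lengths ${<\Omega}$, with $\Zz_0$ trivial. Suppose that:
\begin{enumerate}[label=--]
\item each $\Zz_{\alpha+1}$ is a good, non-pending inflation of $\Zz_\alpha$, and
\item for limit $\alpha$, $\Zz_\alpha$ is a non-pending inflation of every $\Zz_\gamma$ with $\gamma<\alpha$, and each of its extenders is $\Zz_\gamma$-copying for some such $\gamma$.
\end{enumerate}
Then for each $\alpha<\beta$, $\seq{\Zz_{\gamma+1}/\Zz_\gamma}_{\gamma<\alpha}$ is an optimal stack with only finitely many drops along its main branch, and its last model and degree are $L^{\Zz_\alpha}_\infty$.
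\end{fact}

Indeed, by \cite[6.1, 6.2]{fn} the sequence is a continuous terminal minimal inflation stack. The conclusion is then \cite[Lemmas 4.5, 6.4, 6.6]{fn}, combined as in \cite[\S7]{fn}.

\section{Plans}\label{sec:plans}

A plan is a strategy for player I in one round, possibly with some of II's replies left unanswered.

\begin{dfn}
A \emph{plan} on a level is a collection $\sigma$ of successor length trees on that level, with a partial function assigning to $\Yy\in\sigma$ a $\Yy$-normal extender $\sigma(\Yy)\in\mathbb{E}_+(M^\Yy_\infty)$. If $\sigma(\Yy)$ is undefined then $\Yy$ is \emph{final}, and we put $\Yy^+=\Yy$. Otherwise $\Yy^+$ is the putative tree $\Yy\conc\seq{\sigma(\Yy)}$. We require that:
\begin{enumerate}[label=--]
\item $\sigma$ contains the trivial tree and is closed under successor length initial segments,
\item $E^\Yy_\beta=\sigma(\Yy\rest(\beta+1))$ whenever $\Yy\in\sigma$ and $\beta+1<\lh(\Yy)$, and
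\item if $\Yy\in\sigma$ and $\Yy^+$ has a wellfounded last model then $\Yy^+\in\sigma$.
\end{enumerate}
A plan is \emph{total} if it contains each tree of length $\lambda+1$, $\lambda$ a limit, all of whose proper successor length initial segments it contains.

The \emph{target} $R_\sigma(\Yy)$ is $L^\Yy_\infty$ if $\Yy$ is final, and is $(M^\Yy_\infty|\lh(\sigma(\Yy)),0)$ otherwise.
\end{dfn}

Let $\Yy\in\sigma$ have last node $y$, and let $\Xx$ be a tree on the same level. A \emph{lift of $\Yy$ at $\xi$} is a minimal tree embedding $\Pi:(\Yy^+,y+1)\hookrightarrow_{\min}\Xx$, in the sense of \cite[Definition 3.7]{fn}, whose last interval ends at $\xi$. So $\Pi$ is a sequence of intervals $I_\beta=[\gamma_\beta,\delta_\beta]_\Xx$ for $\beta\leq y$, with $\delta_y=\xi$. The \emph{sequence of $\Pi$}, denoted $\Fv_\xi$, lists the extenders used along these intervals, in increasing order. It is normal.

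If $\eta\in I_\beta$, then $\Pi$ \emph{truncates} to a lift of $\Yy\rest(\beta+1)$ at $\eta$. Its sequence $\Fv_\eta$ is an initial segment of $\Fv_\xi$, and the remaining members of $\Fv_\xi$ are applied in $\Xx$ to nodes $\geq\eta$. Every $\eta\leq_\Xx\xi$ lies in some $I_\beta$.

The following is contained in \cite[3.4, 3.12, 3.18--3.22]{fn}. The last sentence of part (b) is established in the proof of \cite[Lemma 3.12]{fn}.

\begin{fact}\label{fact:lift}
Let $\Pi$ be a lift of $\Yy$ at $\xi$, with notation as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Fv_\xi$ is $R_\sigma(\Yy)$-good, and $R_\xi=\Ult(R_\sigma(\Yy),\Fv_\xi)\ins L^\Xx_\xi$. If $\xi=\gamma_y$ then $\Fv_\xi$ is also $L^\Yy_y$-good. If $\Yy$ is not final, the active extender of $R_\xi$ is $\Xx\rest(\xi+1)$-normal. If $\Yy$ is final then $R_\xi=L^\Xx_\xi$, and $b^\Yy$ drops iff $[0,\xi]_\Xx$ does; if neither drops, the ultrapower map $k$ satisfies $k\circ i^\Yy=i^\Xx_{0\xi}$.
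\item Suppose $\Yy$ is not final and $\exit^\Xx_\xi=R_\xi$. Then $\Yy^+\in\sigma$, and adding the interval $\{\xi+1\}$ gives a lift of $\Yy^+$ at $\xi+1$, with the same sequence. Let $\beta=\pred^{\Yy^+}(y+1)$ and $\eta=\pred^\Xx(\xi+1)$. Then $\eta\in I_\beta$, $\Fv_\eta$ is $L^{*\Yy^+}_{y+1}$-good, and
\[ \Ult(L^{*\Yy^+}_{y+1},\Fv_\eta)=L^{*\Xx}_{\xi+1}. \]
Moreover, $\Fv_\eta$ is $\crit(\sigma(\Yy))$-bounded, and the other members of $\Fv_\xi$ have critical points above $\crit(E^\Xx_\xi)$.
\item Suppose $\xi=\pred^\Xx(\zeta+1)$ and $\exit^\Xx_\xi\ins R_\xi\ins L^{*\Xx}_{\zeta+1}$. Then adding $\zeta+1$ to $I_y$ gives a lift of $\Yy$ at $\zeta+1$, with sequence $\Fv_\xi\conc\seq{E^\Xx_\zeta}$.
\end{enumerate}
Further, let $\lambda$ be a limit, and suppose that for each $\eta<_\Xx\lambda$ we have a lift of some $\Yy_\eta\in\sigma$ at $\eta$, the earlier ones being truncations of the later ones. Let $\Yy_\lambda$ be the eventual value of $\Yy_\eta$, if there is one. Otherwise let $\Yy_\lambda$ be $\bigcup_\eta\Yy_\eta$, extended by the branch through the last nodes of the $\Yy_\eta$. Then:
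\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item $\Yy_\lambda$ is a tree. If $\Yy_\lambda\in\sigma$, the given lifts determine a lift of $\Yy_\lambda$ at $\lambda$, with sequence $\bigcup_\eta\Fv_\eta$. If $\Yy_\eta$ is not eventually constant, then the nodes $\gamma_\beta$, for $\beta$ on the new branch, are cofinal in $[0,\lambda)_\Xx$.
\end{enumerate}
\end{fact}

\begin{dfn}[Tracking]\label{dfn:track}
Let $\sigma$ be a plan and $\Xx$ a tree on the same level. Let $D\subseteq\lh(\Xx)$ contain $0$ and be closed downward under $<_\Xx$. We recursively declare certain nodes $\xi\in D$ to be \emph{live}. To each live $\xi$ we assign a \emph{state} $\Yy_\xi\in\sigma$ and a lift of $\Yy_\xi$ at $\xi$, and hence also $\Fv_\xi$ and $R_\xi$. A live $\xi$ is \emph{pending} if $\Yy_\xi$ is not final, and then the active extender of $R_\xi$ is its \emph{pending extender}. We call $E^\Xx_\xi$ a \emph{copy} if $\xi$ is pending and $\exit^\Xx_\xi=R_\xi$.
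\begin{enumerate}
\item The node $0$ is live, with the trivial state and lift.
\item If $E^\Xx_\xi$ is a copy and $\xi+1\in D$, then $\xi+1$ is live, with state $\Yy_\xi^+$ and the lift from \ref{fact:lift}(b).
\item Suppose $E^\Xx_\xi$ is not a copy and $\xi+1\in D$, and let $\eta=\pred^\Xx(\xi+1)$. Then $\xi+1$ is live iff $\eta$ is live and $R_\eta\ins L^{*\Xx}_{\xi+1}$. In that case it has state $\Yy_\eta$ and the lift from \ref{fact:lift}(c).
\item A limit $\lambda\in D$ is live iff all $\eta<_\Xx\lambda$ are live and the tree $\Yy_\lambda$ of \ref{fact:lift}(d) is in $\sigma$. In that case it has that state and lift.
\end{enumerate}
The recursion continues only so long as $\exit^\Xx_\xi\ins R_\xi$ at each live $\xi$ with $\xi+1<\lh(\Xx)$. If this always holds, then $\Xx$ \emph{respects $\sigma$ on $D$}. If $D$ is not mentioned, it is $\lh(\Xx)$.
\end{dfn}

\begin{lem}\label{lem:track}
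Suppose $\Xx$ respects $\sigma$ on $D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\xi$ is live, then each node in an interval of its lift is live, and carries the truncated lift. In particular, each $\eta\leq_\Xx\xi$ is live, and $\Yy_\eta$ is an initial segment of $\Yy_\xi$. If $E^\Xx_\xi$ is a copy then $\pred^\Xx(\xi+1)$ is live.
\item If $\xi+1\in D$, $\pred^\Xx(\xi+1)$ is live, and $\Xx$ does not drop at $\xi+1$, then $\xi+1$ is live.
\item Suppose all trees in $\sigma$ have length ${<\nu}$, and $b$ is a branch of $\Xx$. Then the set of $\xi+1\in b\cap D$ such that $E^\Xx_\xi$ is a copy has ordertype $\leq\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is by induction on $\xi$, using that $\pred^\Xx(\xi+1)\in I_\beta$ in \ref{fact:lift}(b). Part (b) holds because $R_\eta\ins L^\Xx_\eta$ for live $\eta$. For (c), the nodes in question are live, and by (a) their states have strictly increasing lengths.
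\end{proof}

\begin{rem}\label{rem:inflation}
For a tree $\Tt$ of successor length, let $[\Tt]$ be the plan consisting of the successor length initial segments of $\Tt$, with $\Tt$ final. Unwinding \cite[Definition 3.23]{fn}, $\Yy$ is an inflation of $\Tt$ iff $\Yy$ respects $[\Tt]$ and every limit node of $\Yy$ with only live predecessors is live. We call the live nodes \emph{$\Tt$-live}; they form the set $C^{\Tt\rightsquigarrow\Yy}$ of \cite{fn}. The copies are the $\Tt$-copying extenders. So the only way for an inflation to fail at a limit is by inducing a branch which $\Tt$ does not choose.
\end{rem}

\section{Histories}\label{sec:hist}

Until the end of \S\ref{sec:proof}, fix $M,m,\Omega,\theta$ as in Theorem \ref{tm:main}, and a winning strategy $\Gamma$ for player I in $\Gg^*(M,m,\Omega)$. Let $\mu=\card(M)^{<\Omega}$. So $\Omega\leq\mu=\mu^{<\Omega}$ and $\theta=\mu^+$.

Let $t$ be a stack of length ${<\Omega}$ which is consistent with $\Gamma$ and at which II has not lost. Then $\Gamma$'s behaviour in the next round is a total plan $\upsilon_t$ on the last model and degree of $t$. Since $\Gamma$ is winning, all trees in $\upsilon_t$ have length ${<\Omega}$.

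\begin{dfn}\label{dfn:hist}
By recursion on $\beta\leq\Omega$ we define the \emph{histories} $s=\seq{\Zz_\alpha}_{\alpha<\beta}$ and, if $\beta<\Omega$, a plan $\sigma_s$ on $(M,m)$ and a set $J(s)\subseteq\beta$.

The sequence $s$ is a history iff each $\Zz_\alpha$ is a final tree of $\sigma_{s\upharpoonright\alpha}$. The plan $\sigma_\emptyset$ consists only of the trivial tree, which is final, and $J(\emptyset)=\emptyset$.

Suppose $\beta$ is a limit. Put $J(s)=\beta$. If $\Yy$ is an inflation of all the $\Zz_\alpha$, its \emph{next extender} is the shortest extender pending at its last node for any $\Zz_\alpha$, if there is one.

Suppose $\beta=\alpha+1$. Put $J(s)=\{\alpha\}$, $\Tt=\Zz_\alpha$ and $t=\seq{\Zz_{\gamma+1}/\Zz_\gamma}_{\gamma<\alpha}$. Let $\Yy$ be an inflation of $\Tt$. Its \emph{next extender} is given by the first of these clauses that applies, if any.
\begin{enumerate}[label=(\roman*)]
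\item If $\Yy$ is good, $\Yy/\Tt$ is a non-final tree of $\upsilon_t$, and either $\Yy$ is not $\Tt$-pending or $E=\upsilon_t(\Yy/\Tt)$ is strictly shorter than the pending extender, then it is $\upsilon_t(\Yy/\Tt)$.
\item If $\Yy$ is $\Tt$-pending, then it is the pending extender.
\end{enumerate}

In both cases, $\sigma_s$ consists of the successor length trees $\Yy$ which are inflations of $\Zz_\alpha$ for all $\alpha\in J(s)$, and in which each $E^\Yy_\xi$ is the next extender of $\Yy\rest(\xi+1)$. We let $\sigma_s(\Yy)$ be the next extender of $\Yy$, if there is one.
\end{dfn}

\begin{lem}\label{lem:hist}
Definition \ref{dfn:hist} makes sense. For each history $s=\seq{\Zz_\alpha}_{\alpha<\beta}$ with $\beta<\Omega$, $\sigma_s$ is a plan, and:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $\Yy\in\sigma_s$ and $\alpha\in J(s)$, then $\Yy$ is an inflation of $\Zz_\alpha$. If $\Yy$ is $\Zz_\alpha$-pending, then $\Yy$ is not final, and $\sigma_s(\Yy)$ is no longer than the pending extender.
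\item Let $\Yy$ be a tree of length $\lambda+1$, $\lambda$ a limit, whose proper successor length initial segments are in $\sigma_s$. If $\Yy$ is an inflation of $\Zz_\alpha$ for all $\alpha\in J(s)$, then $\Yy\in\sigma_s$.
\item The trees in $\sigma_s$ have length ${<\Omega+\Omega}$, and the final ones have length ${<\Omega}$.
\end{enumerate}
There are at most $\mu$ histories of length ${<\Omega}$, and there is no history of length $\Omega$.
\end{lem}
\begin{proof}
We show inductively that each history satisfies the hypotheses of Fact \ref{fact:stack}, and that its factor trees form a stack consistent with $\Gamma$. So in the successor case, $\upsilon_t$ is defined and is a plan on $L^\Tt_\infty$. Properties (P1) and (P2) are immediate from the definition.

Suppose $\beta$ is a limit. Pending extenders are normal by \ref{fact:lift}(a). Using the shortest one keeps $\Yy$ an inflation of each $\Zz_\alpha$. So $\sigma_s$ is a plan. If some $\Yy\in\sigma_s$ had a node $\Omega$, then $[0,\Omega)_\Yy$ would use $\Omega$ extenders. Each is $\Zz_\alpha$-copying for some $\alpha<\beta$, but by \ref{lem:track}(c), each $\alpha$ accounts for fewer than $\Omega$ of them. This contradicts regularity, so (P3) holds. The final trees satisfy the limit clause of Fact \ref{fact:stack}.

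Now suppose $\beta=\alpha+1$. Let $\Yy\in\sigma_s$, and suppose clause (i) applies to $\Yy$. Let $\Uu=\Yy/\Tt$ and $E=\upsilon_t(\Uu)$. By Fact \ref{fact:factor}, $E$ is on the sequence of the last model of the unravelling of $\Yy$. That model is $M^\Yy_\infty$ if $\Yy$ is not pending. Otherwise it agrees with $M^\Yy_\infty$ below the index of the pending extender. So $E\in\mathbb{E}_+(M^\Yy_\infty)$.

We check that $E$ is $\Yy$-normal. It is $\Uu$-normal, so it is at least as long as the inflationary extenders of $\Yy$, and all extenders preceding those. Any other extender of $\Yy$ was chosen by clause (ii), at a good stage whose factor tree was already $\Uu$. Since clause (i) did not apply then, that extender is no longer than $E$. By (P1), using the next extender preserves being an inflation of $\Tt$. So $\sigma_s$ is a plan.

The extenders chosen by clause (i) are exactly the $\Tt$-inflationary ones. As $\upsilon_t$ is total, it follows that $\Yy/\Tt\in\upsilon_t$ for every good $\Yy\in\sigma_s$. A run of consecutive copying extenders has length at most $\lh(\Tt)<\Omega$. So good trees in $\sigma_s$ have length ${<\Omega}$. After the first stage which is not good, only copying extenders are used. So all trees in $\sigma_s$ have length ${<\Omega+\Omega}$.

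Let $\Yy\in\sigma_s$ be final. Then $\Yy$ is not $\Tt$-pending. Suppose some $\Yy\rest(\xi+1)$ has no unravelling. Then all extenders of $\Yy$ from $\xi$ on are copying, so $\Yy$ is such an unravelling, which is absurd. So $\Yy$ is good, and $\Yy/\Tt$ is a final tree of $\upsilon_t$. This gives (P3) and completes the induction.

By (P3) and since $\mu^{<\Omega}=\mu$, there are at most $\mu$ histories of length ${<\Omega}$. By Fact \ref{fact:stack}, a history of length $\Omega$ would give a run consistent with $\Gamma$ in which II survives every round. So there is none.
\end{proof}

\section{Commutativity}\label{sec:comm}

From now on, \emph{history} means history of length ${<\Omega}$. We track all the plans $\sigma_s$ in one tree, suspending $\sigma_s$ wherever that tree contradicts $s$.

\begin{dfn}
Let $\Xx$ be a tree on $(M,m)$. We proceed by recursion on the length of $s=\seq{\Zz_\alpha}_{\alpha<\beta}$.

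A node $\xi$ is \emph{$s$-admissible} iff for every $\alpha<\beta$ and every $(s\rest\alpha)$-live $\eta\leq_\Xx\xi$, the $(s\rest\alpha)$-state at $\eta$ is an initial segment of $\Zz_\alpha$. Let $D_s$ be the set of $s$-admissible nodes. The terms \emph{$s$-live}, \emph{$s$-state}, \emph{$s$-pending} and \emph{$s$-copy} refer to the tracking of $\sigma_s$ on $D_s$. We say $\Xx$ is \emph{obedient} if it respects $\sigma_s$ on $D_s$ for every $s$.
\end{dfn}

An $s$-admissible node is $(s\rest\alpha)$-admissible for all $\alpha$. The status and states of a node $\xi$ depend only on $\Xx\rest(\xi+1)$. For the rest of this section, fix an obedient $\Xx$ and write $E_\xi=E^\Xx_\xi$.

\begin{lem}\label{lem:copylive}
If $E_\xi$ is an $s$-copy then $\xi+1$ is $s$-admissible, and hence $s$-live.
\end{lem}
\begin{proof}
Both $\xi$ and $\eta=\pred^\Xx(\xi+1)$ are $s$-live, so $s$-admissible. Suppose $\xi+1$ is $(s\rest\alpha)$-live. Then its state is either the state at $\eta$, or is $\Yy^+$, where $\Yy$ is the non-final state at $\xi$. In the second case $\Yy$ is an initial segment of the final tree $\Zz_\alpha\in\sigma_{s\upharpoonright\alpha}$, and hence so is $\Yy^+$.
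\end{proof}

Given $s$ and $\alpha\in J(s)$, we use the following notation. Let $\Tt=\Zz_\alpha$, $\sigma=\sigma_{s\upharpoonright\alpha}$ and $\tau=\sigma_s$. We say \emph{$\sigma$-live} for $(s\rest\alpha)$-live, \emph{$\tau$-live} for $s$-live, and so on.
\begin{enumerate}[label=--]
\item If $\xi$ is $\sigma$-live, its state, sequence and lifted target are $\Tt_\xi$, $\Fv_\xi$, $R^\sigma_\xi$.
\item If $\xi$ is $\tau$-live, these are $\Yy_\xi$, $\Gv_\xi$, $R^\tau_\xi$, and $y(\xi)$ is the last node of $\Yy_\xi$.
\item If $y$ is a $\Tt$-live node of $\Yy_\xi$, then its state, sequence and lifted target, for the tracking of $[\Tt]$ in $\Yy_\xi$, are $\Tt'_y$, $\Hv_y$, $S_y$.
\end{enumerate}
Since $\Tt$ is a final tree of $\sigma$, the plans $[\Tt]$ and $\sigma$ give the same targets to initial segments of $\Tt$. By (P1), if $y=y(\xi)$ is $\Tt$-live then
\begin{equation}\label{eq:between}
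R_\tau(\Yy_\xi)\ins S_y\ins L^{\Yy_\xi}_y.
\end{equation}

\begin{lem}[Commutativity]\label{lem:comm}
Let $\xi$ be $s$-admissible.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item Let $\alpha<\lh(s)$. If $\xi$ is $(s\rest\alpha)$-live then it is $s$-live. If $E_\xi$ is an $(s\rest\alpha)$-copy then it is an $s$-copy.
\item If $\xi$ is a limit and all $\eta<_\Xx\xi$ are $s$-live, then $\xi$ is $s$-live.
\end{enumerate}
Moreover, for each $\alpha\in J(s)$, with notation as above and $y=y(\xi)$:
\begin{enumerate}[label=\textup{(C\arabic*)},start=3]
\item If $\xi$ is $\sigma$-live, then $\xi$ is $\tau$-live, $y$ is $\Tt$-live, $\Tt_\xi=\Tt'_y$ and $\Fv_\xi=\Hv_y\cd\Gv_\xi$. Hence $\Gv_\xi$ is $S_y$-good and $R^\sigma_\xi=\Ult(S_y,\Gv_\xi)$.
\item If $\xi$ is $\tau$-live, $y$ is $\Tt$-live and $\Gv_\xi$ is $S_y$-good, then $\xi$ is $\sigma$-live.
\item $E_\xi$ is a $\sigma$-copy iff it is a $\tau$-copy and $\tau(\Yy_\xi)$ is $\Tt$-copying in $\Yy_\xi^+$.
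\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\xi$, with a sub-induction on $\lh(s)$. The last sentence of (C3) follows from the first, by Fact \ref{fact:product} applied to the target of $\Tt_\xi$.

We first show that (C3) and (C4) at $\xi$ give (C5) and (C1) at $\xi$. Suppose $E_\xi$ is a $\sigma$-copy. Then $\Tt'_y=\Tt_\xi$ is not final, so by (P1), neither is $\Yy_\xi$. By (C3), (\ref{eq:between}) and Fact \ref{fact:order}, we have $R^\tau_\xi\ins R^\sigma_\xi$, with equality iff $R_\tau(\Yy_\xi)=S_y$. By obedience, $R^\sigma_\xi=\exit^\Xx_\xi\ins R^\tau_\xi$. So equality holds, which gives one direction of (C5). Conversely, suppose $E_\xi$ is a $\tau$-copy and $\tau(\Yy_\xi)$ is $\Tt$-copying. Then $S_y=R_\tau(\Yy_\xi)$, so $\Gv_\xi$ is $S_y$-good. By (C4) and (C3), $\xi$ is $\sigma$-pending and $R^\sigma_\xi=R^\tau_\xi=\exit^\Xx_\xi$.

Now (C1) follows for $\alpha\in J(s)$. If $\alpha\notin J(s)$, then $\lh(s)=\alpha'+1$ with $\alpha<\alpha'$. Apply (C1) for $s\rest\alpha'$, and then the case just proved.

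So it suffices to prove (C2)--(C4) at each node. They are trivial at $0$.

\medskip\noindent\textsc{Successor step.} Let $\xi+1$ be $s$-admissible and $\eta=\pred^\Xx(\xi+1)$. So $\eta$ is also $s$-admissible.

\medskip\noindent\textsc{Case 1.} $E_\xi$ is a $\sigma$-copy.

We claim that $\xi$ is $s$-admissible. We show by induction on $\alpha'\in[\alpha,\lh(s)]$ that it is $(s\rest\alpha')$-admissible. For $\alpha'=\alpha$ this holds as $\xi$ is $\sigma$-live, and limit stages are clear. Suppose it holds for $\alpha'<\lh(s)$. By (C1) at $\xi$, $E_\xi$ is an $(s\rest\alpha')$-copy. So by Lemma \ref{lem:copylive}, $\xi+1$ is $(s\rest\alpha')$-live, and its state extends the states at all nodes $\leq_\Xx\xi$. As $\xi+1$ is $s$-admissible, these are all initial segments of $\Zz_{\alpha'}$. So $\xi$ is $(s\rest(\alpha'+1))$-admissible, proving the claim.

So (C3) and (C5) apply at $\xi$. Thus $E_\xi$ is a $\tau$-copy and $\tau(\Yy_\xi)$ is $\Tt$-copying. Hence $\xi+1$ is both $\sigma$-live and $\tau$-live, and $y(\xi+1)=y(\xi)+1$ is $\Tt$-live. The states $\Tt_\xi$ and $\Tt'_{y(\xi)}$ are extended by the same extender, and the three sequences are unchanged. So (C3) and (C4) hold at $\xi+1$.

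\medskip\noindent\textsc{Case 2.} $E_\xi$ is neither a $\sigma$-copy nor a $\tau$-copy.

Suppose $\xi+1$ is $\sigma$-live. Then $\eta$ is $\sigma$-live and $R^\sigma_\eta\ins L^{*\Xx}_{\xi+1}$. By (C3) at $\eta$, (\ref{eq:between}) and Fact \ref{fact:order}, $\eta$ is $\tau$-live and $R^\tau_\eta\ins R^\sigma_\eta$. So $\xi+1$ is $\tau$-live. Both states are inherited from $\eta$, and $E_\xi$ is appended to both $\Fv_\eta$ and $\Gv_\eta$. So Lemma \ref{lem:product}(a) gives (C3).

For (C4), suppose that $\xi+1$ is $\tau$-live, $y=y(\xi+1)=y(\eta)$ is $\Tt$-live, and $\Gv_\eta\conc\seq{E_\xi}$ is $S_y$-good. By (C4) and (C3) at $\eta$, the node $\eta$ is $\sigma$-live and $E_\xi$ applies to the level $R^\sigma_\eta$. By obedience $\exit^\Xx_\eta\ins R^\sigma_\eta$. So $R^\sigma_\eta\ins L^{*\Xx}_{\xi+1}$, and $\xi+1$ is $\sigma$-live.

\medskip\noindent\textsc{Case 3.} $E_\xi$ is a $\tau$-copy but not a $\sigma$-copy.

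Then $\xi$ is $\tau$-live, so $s$-admissible. Let $\Yy=\Yy_\xi^+=\Yy_{\xi+1}$, $y=y(\xi)$, $E'=E^\Yy_y$ and $\beta=\pred^\Yy(y+1)$. By (C5), $E'$ is $\Tt$-inflationary. By \ref{fact:lift}(b) and \ref{lem:track}(a), $\eta$ is $\tau$-live with $y(\eta)=\beta$. Also $\Gv_\eta$ is good for $P=L^{*\Yy}_{y+1}$, and $\Ult(P,\Gv_\eta)=L^{*\Xx}_{\xi+1}$.

We claim that $\xi+1$ is $\sigma$-live iff $y+1$ is $\Tt$-live. Suppose $y+1$ is $\Tt$-live. Then so is $\beta$, and $R_\tau(\Yy_\eta)\ins S_\beta\ins P$. So $\Gv_\eta$ is $S_\beta$-good, by Fact \ref{fact:order}. By (C4) and (C3) at $\eta$, the node $\eta$ is $\sigma$-live and
\[ R^\sigma_\eta=\Ult(S_\beta,\Gv_\eta)\ins\Ult(P,\Gv_\eta)=L^{*\Xx}_{\xi+1}. \]
So $\xi+1$ is $\sigma$-live. Conversely, suppose $\xi+1$ is $\sigma$-live. Then so is $\eta$. Hence $\beta$ is $\Tt$-live and $R^\sigma_\eta=\Ult(S_\beta,\Gv_\eta)$. If $y+1$ were not $\Tt$-live, we would have $P\pins S_\beta$. Then $L^{*\Xx}_{\xi+1}\pins R^\sigma_\eta$ by Fact \ref{fact:order}, a contradiction.

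The claim gives (C4). For (C3), if $\xi+1$ is $\sigma$-live then $\Tt_{\xi+1}=\Tt_\eta=\Tt'_\beta=\Tt'_{y+1}$, and
\[ \Fv_{\xi+1}=\Fv_\eta\conc\seq{E_\xi},\qquad \Hv_{y+1}=\Hv_\beta\conc\seq{E'},\qquad \Gv_{\xi+1}=\Gv_\xi=\Gv_\eta\conc\Kv \]
for some $\Kv$. By \ref{fact:lift}(b), Lemma \ref{lem:product}(b) applies, and it gives the required identity.

\medskip\noindent\textsc{Limit step.} Let $\lambda$ be an $s$-admissible limit. We begin with an observation.
\begin{enumerate}
\item[($*$)] Let $\alpha\in J(s)$. Suppose that all $\eta<_\Xx\lambda$ are $\tau$-live and $\Yy_\eta$ is not eventually constant. Let $\Yy$ be the limit tree of \ref{fact:lift}(d), with last node $y$. Suppose all $\beta<_\Yy y$ are $\Tt$-live. Then $\lambda$ is $\sigma$-live, and $\Tt_\lambda$ is the limit of the $\Tt'_\beta$ for $\beta<_\Yy y$.
\end{enumerate}
To see this, let $\beta<_\Yy y$, and let $\eta=\gamma_\beta$ be the first node in the $\beta$th interval of the $\tau$-lifts. By \ref{fact:lift}(a), $\Gv_\eta$ is good for both $R_\tau(\Yy_\eta)$ and $L^\Yy_\beta$. So by (\ref{eq:between}) and Fact \ref{fact:order}, it is $S_\beta$-good. By (C4) and (C3), $\eta$ is $\sigma$-live with state $\Tt'_\beta$. Such $\eta$ are cofinal in $[0,\lambda)_\Xx$. So ($*$) follows from (C2) for the shorter history $s\rest\alpha$.

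For (C2), suppose all $\eta<_\Xx\lambda$ are $s$-live but $\lambda$ is not. Then $\Yy_\eta$ is not eventually constant, and the limit tree $\Yy$ is not in $\sigma_s$. By (P2), there is $\alpha\in J(s)$ such that $\Yy$ is not an inflation of $\Tt=\Zz_\alpha$. By (P1) and Remark \ref{rem:inflation}, all $\beta<_\Yy y$ are $\Tt$-live, and the limit of the $\Tt'_\beta$ is not an initial segment of $\Tt$. By ($*$), that limit is the $(s\rest\alpha)$-state at $\lambda$. This contradicts the $s$-admissibility of $\lambda$.

For (C3), suppose $\lambda$ is $\sigma$-live. Then all $\eta<_\Xx\lambda$ are $\sigma$-live, hence $\tau$-live. So $\lambda$ is $\tau$-live by (C2). If $\Yy_\eta$ is eventually constant, then so are $y(\eta)$ and $\Tt_\eta=\Tt'_{y(\eta)}$. Otherwise all $\beta<_{\Yy_\lambda}y(\lambda)$ are $\Tt$-live, and so is $y(\lambda)$, since $\Yy_\lambda$ is an inflation of $\Tt$. In either case $y(\lambda)$ is $\Tt$-live and $\Tt_\lambda=\Tt'_{y(\lambda)}$.

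The sequences $\Fv_\lambda$, $\Hv_{y(\lambda)}$ and $\Gv_\lambda$ are the unions of the corresponding sequences for $\eta<_\Xx\lambda$. The members of $\Fv_\eta$ are used in $\Xx$ before stage $\eta$, while the members of $\Gv_\lambda$ beyond $\Gv_\eta$ are applied to nodes $\geq\eta$. So the hypothesis of Lemma \ref{lem:product}(c) on critical points holds, and $\Fv_\lambda=\Hv_{y(\lambda)}\cd\Gv_\lambda$.

For (C4), if $\Yy_\eta$ is not eventually constant then use ($*$). Otherwise, for all large $\eta<_\Xx\lambda$ we have $y(\eta)=y(\lambda)$, and $\Gv_\eta$ is an initial segment of $\Gv_\lambda$, so is $S_{y(\lambda)}$-good. So these $\eta$ are $\sigma$-live. Hence so is $\lambda$, by (C2) for $s\rest\alpha$.
\end{proof}

\section{Normalization of strategies for player I}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Player I plays the $(m,\theta+1)$-game as follows. Given an obedient tree $\Xx$ with last node $\xi$, he plays the shortest extender which is $s$-pending at $\xi$ for some history $s$. This extender is $\Xx$-normal by \ref{fact:lift}(a), and playing it preserves obedience. Obedience is also preserved at limits, whichever wellfounded branch II chooses. Every extender he plays is an $s$-copy for some $s$. We show that he always has a move, and that no tree of length $\theta+1$ is reached. So the strategy is winning.

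Suppose $\Xx$ has length $\theta+1$. Then $[0,\theta)_\Xx$ contains $\theta$ many successor nodes $\xi+1$. By Lemma \ref{lem:copylive}, for each of them there is $s$ such that $E^\Xx_\xi$ is an $s$-copy and $\xi+1\in D_s$. By (P3) and \ref{lem:track}(c), each $s$ accounts for at most $\Omega$ many of these nodes. But there are at most $\mu$ histories, and $\Omega\leq\mu<\theta$, a contradiction.

Now suppose $\Xx$ is played according to the strategy, and that its last node $\infty$ is not $s$-pending for any $s$.

We claim that $\infty$ is $s$-live for some $s$. If $b^\Xx$ does not drop, then $s=\emptyset$ works. Otherwise let $\zeta+1$ be the last drop on $b^\Xx$. By Lemma \ref{lem:copylive}, $\zeta+1$ is $s$-live for some $s$. Take such an $s$ of least length. Then for $\alpha<\lh(s)$, no node in $[\zeta+1,\infty]_\Xx$ is $(s\rest\alpha)$-live. So all these nodes are $s$-admissible. By induction along the branch they are all $s$-live, using \ref{lem:track}(b) at successors and (C2) at limits. This proves the claim.

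Starting from this $s$, we build longer and longer histories for which $\infty$ is live. Suppose $\infty$ is $s$-live, with state $\Zz$. Then $\Zz$ is final in $\sigma_s$, so $s'=s\conc\seq{\Zz}$ is a history. The $s$-states along $b^\Xx$ are initial segments of $\Zz$, so $\infty$ is $s'$-admissible. By (C1), it is $s'$-live. At a limit stage ${<\Omega}$, let $s'$ be the union of the histories built so far. Then $s'$ is a history, $\infty$ is $s'$-admissible, and again it is $s'$-live by (C1).

The union of the whole construction is a history of length $\Omega$. This contradicts Lemma \ref{lem:hist}.
\end{proof}

\section{Strategies for player II}\label{sec:II}

\subsection{Countable stacks}

We use the following theorem of Neeman \cite{neeman}, relativized to real parameters; see also \cite{scales}.

\begin{fact}\label{fact:neeman}
Assume \textup{(W)}. Let $A\subseteq\om^{<\om_1}$ be definable from parameters over $(\mathrm{HC},\in)$. Consider the game of length $\om_1$ on $\om$ in which I wins iff some proper initial segment of the run is in $A$. This game is determined.
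\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:ctbl}]
Assume (W). Let $\Gg$ be the optimal-$(m,\om_1,\om_1)$-game on $M$. A winning strategy for I in $\Gg$ makes II lose at a countable stage, so it is also winning in $\Gg^*(M,m,\om_1)$. Here $\card(M)^{<\om_1}=\mathfrak{c}$, so by Theorem \ref{tm:main}, I has no winning strategy in $\Gg$.

The moves and positions of $\Gg$ are hereditarily countable. Let $\Gg'$ be the game of length $\om_1$ on $\om$ in which each move of $\Gg$ is given by a real coding it, played in $\om$ steps. Player I wins $\Gg'$ iff at some countable stage II is the first to break a rule, where producing or reaching an illfounded or undefined model counts against II. This condition is definable over $\mathrm{HC}$ from $M$, so $\Gg'$ is determined. Fixing a code for each possible move converts a winning strategy in $\Gg'$, for either player, into one in $\Gg$. So II wins $\Gg$.

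It remains to see that (ii) implies (W), which is a standard argument. Let $N\ins M$ be as in (ii), and let $x$ be a real. By Woodin's genericity iteration \cite[\S7]{outline}, there is a countable non-dropping normal iterate $P$ of $N$, via a tree based below the least Woodin cardinal of $N$, such that $x$ is generic over $P$ for the extender algebra at its least Woodin cardinal $\delta$. Take a $P$-generic $g\subseteq\mathrm{Col}(\om,\delta^{+P})$ with $x\in P[g]$.

As $\delta$ is the least Woodin cardinal, no extender on the sequence of $P$ overlaps $\delta^{+P}$. So $P[g]$ can be reorganized as a premouse over a real $y$ which computes $x$. Normal trees on it are normal continuations of the genericity iteration, so it is $(\om_1+1)$-iterable. The forcing is small, so $P[g]$ still has a measurable Woodin cardinal. This gives (W). One may read iterability in (W) as iterability for stacks: the least segment of $P[g]$ satisfying the theory in (W) is pointwise definable, so it has a unique strategy, and \cite{is} applies.
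\end{proof}

\subsection{The weak iteration game}

Let $\Vv$ be a putative tree on a level. A \emph{response} to $\Vv$ is either
\begin{enumerate}[label=--]
\item $\Vv$ itself, provided it has a wellfounded last model, or
\item a tree $(\Vv\rest\lambda)\conc c$, where $\lambda\leq\lh(\Vv)$ is a limit, $c$ is a cofinal wellfounded branch of $\Vv\rest\lambda$, and $c\neq[0,\lambda)_\Vv$ if $\lambda<\lh(\Vv)$.
\end{enumerate}
The \emph{weak iteration game} of Theorem \ref{tm:weak} has $\Omega$ rounds. In each round, I plays a putative tree of length ${<\Omega}$ on the current level, and II plays a response $\Yy$. The next level is $L^\Yy_\infty$. At limit rounds there must have been only finitely many drops, and the direct limit must be wellfounded. Player II wins iff she survives all rounds. Call a level \emph{safe} if she has a winning strategy starting from it.

We use the usual copying construction; see \cite{outline}, \cite{tame}, and for MS-indexed premice of type 3, \cite{res}. Let $\rho:(N,n)\to(N',n)$ be a near $n$-embedding, and $\Vv$ a putative tree on $(N,n)$ of length ${<\Omega}$. Let $\rho\Vv$ be its copy, cut off at the first illfounded model, if any. Each response $\Yy'$ to $\rho\Vv$ gives a response $\Yy$ to $\Vv$ and a near embedding $\rho':L^\Yy_\infty\to L^{\Yy'}_\infty$. Here $b^\Yy$ drops iff $b^{\Yy'}$ does, and if they do not drop then $\rho'\circ i^\Yy=i^{\Yy'}\circ\rho$. In particular, a level which nearly embeds into a safe level is safe.

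\begin{proof}[Proof of Theorem \ref{tm:weak}]
Suppose $(M,m)$ is not safe. For a putative tree $\Vv$, let $\upsilon_\Vv$ be the total plan which follows $\Vv$ and stops at the responses to $\Vv$. For a level $N$, let $\mathcal{A}(N)$ be the set of putative trees $\Vv$ on $N$ of length ${<\Omega}$ which have no response $\Yy$ such that $b^\Yy$ drops and $L^\Yy_\infty$ is safe. If $\card(N)\leq\mu$ then $\card(\mathcal{A}(N))\leq\mu$.

Consider the following strategy for I in $\Gg^*(M,m,\mu^+)$. In round $\alpha<\Omega$, with current level $N_\alpha$, he tracks all the plans $\upsilon_\Vv$ for $\Vv\in\mathcal{A}(N_\alpha)$. He always plays the shortest pending extender, and ends the round when there is none. He ends all later rounds at once. By \ref{lem:track}(c), no round reaches length $\mu^++1$, and inductively $\card(N_\alpha)\leq\mu$.

Since $\card(M)^\mu=2^\mu$, Theorem \ref{tm:main} shows that this strategy is not winning. So it has a run in which II survives all rounds. Let $\Xx_\alpha$, for $\alpha<\Omega$, be the trees of this run. Only finitely many of the branches $b^{\Xx_\alpha}$ drop.

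We claim that no $N_\alpha$ is safe. If $\alpha$ is a limit, an earlier level embeds into $N_\alpha$. If $b^{\Xx_\alpha}$ does not drop, $N_\alpha$ embeds into $N_{\alpha+1}$. So suppose $b^{\Xx_\alpha}$ drops, and let $\zeta+1$ be its last drop. The extender used at $\zeta$ is a copy for $\upsilon_\Vv$, for some $\Vv\in\mathcal{A}(N_\alpha)$. So $\zeta+1$ is live for $\upsilon_\Vv$. By \ref{lem:track}(b) and totality, so is the last node of $\Xx_\alpha$. The state there is final, so it is a response $\Yy$ to $\Vv$. By \ref{fact:lift}(a), $b^\Yy$ drops and $L^\Yy_\infty$ embeds into $N_{\alpha+1}$. Since $\Vv\in\mathcal{A}(N_\alpha)$, the level $L^\Yy_\infty$ is not safe, so neither is $N_{\alpha+1}$. This proves the claim.

Fix $\alpha_0<\Omega$ such that $b^{\Xx_\alpha}$ does not drop for any $\alpha\geq\alpha_0$. For such $\alpha$, the last node of $\Xx_\alpha$ is live for \emph{every} $\upsilon_\Vv$ with $\Vv\in\mathcal{A}(N_\alpha)$. So by \ref{fact:lift}(a), each such $\Vv$ has a non-dropping response $\Yy_\Vv$, with an embedding
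\[ k_\Vv:L^{\Yy_\Vv}_\infty\to N_{\alpha+1}\quad\text{such that}\quad k_\Vv\circ i^{\Yy_\Vv}=i^{\Xx_\alpha}. \]

We use these to show that $N_{\alpha_0}$ is safe, which is a contradiction. At round $\gamma$ of the weak game, with current level $P_\gamma$, player II maintains a near embedding $\rho_\gamma:P_\gamma\to N_{\alpha_0+\gamma}$. These commute with the iteration maps, and $\rho_0=\mathrm{id}$. Suppose I plays $\Vv$, and let $\Vv'=\rho_\gamma\Vv$.

If $\Vv'\notin\mathcal{A}(N_{\alpha_0+\gamma})$, then $\Vv'$ has a response with a safe last level. Player II plays the corresponding response to $\Vv$. Its last level is safe, and she switches to a winning strategy for it. Otherwise she plays the response corresponding to $\Yy_{\Vv'}$, and sets $\rho_{\gamma+1}=k_{\Vv'}\circ\rho'$, where $\rho'$ is the copy map. At a limit round $\gamma$ reached without switching, there have been no drops. By commutativity the direct limit embeds into $N_{\alpha_0+\gamma}$, so it is wellfounded and she can continue. So this strategy is winning.
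\end{proof}

\end{document}
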